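\documentclass[11pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{examples}[theo]{Examples}
\newtheorem{question}[theo]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sG}{\mathcal G}
\newcommand{\sC}{\mathcal C}
\newcommand{\lc}{\underline{c}}
\newcommand{\uc}{\overline{c}}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\begin{document}
\title{Connecting curves and their genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14H60, 14J40, 14C05}

\begin{abstract}
We study the least genus of a curve through $p$ general points of a projective manifold of dimension $n$. Chen, Lazarsfeld and Moretti asked for the possible growth rates of this genus as $p$ tends to infinity. We show that the rate is at least $(n-1)^2$ if the canonical bundle is sufficiently positive, and we compute it exactly for many cyclic covers of projective space. For large $n$ these exact values fill the range from $n$ to $n^2/2$ with arbitrarily small relative gaps.
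\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\geq 2$. A family of irreducible curves in $X$ is \emph{$p$-connecting} if $p$ general points of $X$ lie on one of its members. The \emph{$p$-connecting genus} $g_p(X)$, introduced by Chen, Lazarsfeld and Moretti \cite{CLM26}, is the least geometric genus of such a family. We are interested in the numbers
\[
\lc(X):=\liminf_{p\to\infty}\frac{g_p(X)}{p},
\qquad
\uc(X):=\limsup_{p\to\infty}\frac{g_p(X)}{p},
\]
and we write $c(X)$ when they coincide.

\begin{examples}\label{examplesstart}\leavevmode
\begin{enumerate}
\item If $X$ is rationally connected, then $g_p(X)=0$ for all $p$ (Koll\'ar, Miyaoka and Mori \cite{KMM92}).
\item If $X$ is a surface with $\kappa(X)\geq 0$, then $\lc(X)=1$ (Arapura and Archava \cite{AA03} for the lower bound, \cite[Ex.~1.5]{CLM26} for the upper bound).
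\item If $n\geq 3$ and $X$ is a double cover of $\PP^n$ branched along a smooth hypersurface of degree $2n+2$, then $\lc(X)=n-1$ \cite[Ex.~1.6]{CLM26}.
\end{enumerate}
\end{examples}

The last two examples are extremal for the following theorem.

\begin{theo}\cite[Thm.~B]{CLM26}\label{theoCLM}
If $\kappa(X)\geq 0$, then $g_p(X)\geq (n-1)(p-1)+1$ for all $p\geq 2$. In particular $\lc(X)\geq n-1$.
\end{theo}

The authors of this theorem do not expect it to be asymptotically optimal in general, and they raise the following problem.

\begin{question}\cite[Problem 1.8]{CLM26}\label{question}
What are the possible values of $\lc(X)$ for manifolds of dimension $n$ with $\kappa(X)\geq 0$?
\end{question}

For hypersurfaces of degree $d$, the order of magnitude of $g_p$ is found in \cite[Thm.~E]{CLM26} as long as $p$ is at most of order $d^{n+1}$. This gives no information when $X$ is fixed and $p$ tends to infinity. The main difficulty in that range is that the degree of the connecting curves can be negligible compared with $p$, so the number $K_X\cdot C$ does not detect the positivity of $K_X$. Our first result shows that this positivity nevertheless changes the order of magnitude of the bound.

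\medskip
\noindent{\bf Theorem A.}
{\em Let $X$ be a projective manifold of dimension $n\geq 2$, and let $H$ be a divisor such that $|H|$ defines a birational map onto its image. Suppose that $|K_X-mH|\neq\emptyset$ for some integer $m\geq 1$. Then
\[
\lc(X)\geq (n-1)\min(n-1,m+1).
\]
If $m\geq n-1$, then $g_p(X)\geq (n-1)^2p$ for every $p\geq n$.}
\medskip

For instance, every smooth hypersurface of degree at least $2n$ in $\PP^{n+1}$ satisfies $\lc(X)\geq (n-1)^2$. For $m\leq n-2$ the theorem is optimal up to the factor $1+m/(n+1)$ (see examples \ref{examplessharp}).

In order to compute $c(X)$ one has to compare all the connecting families on $X$. On a branched cover of $\PP^n$ the natural candidates are the preimages of rational curves. The method of theorem A shows that in many cases no other family does better.

\medskip
\noindent{\bf Theorem B.}
{\em Let $n\geq 3$, let $k$ be a prime, and let $X\to\PP^n$ be a cyclic cover of degree $k$ branched along a smooth hypersurface of degree $k\ell$. Set
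\[
m:=(k-1)\ell-n-1,\qquad \lambda:=\frac{k(k-1)\ell}{2(n+1)}.
\]
Suppose that:
\begin{enumerate}
\item $0\leq m\leq n+1$,
\item $\lambda\leq\min(n-1,m+1)$.
\end{enumerate}
Then $c(X)$ exists and is equal to $(n-1)\lambda$.}
\medskip

For $k=2$ the hypotheses hold whenever $n+1\leq\ell\leq 2n+2$. Thus double solids realise the values $2,\frac52,3,\frac72$ and $4$. Letting the prime vary, we obtain our answer to question \ref{question}.

\medskip
\noindent{\bf Theorem C.}
{\em Every projective manifold of dimension $n\geq 2$ satisfies $\uc(X)\leq (n-1)\,n!/2$. For every $\varepsilon>0$ there is an integer $n_0$ with the following property: if $n\geq n_0$ and $1\leq x\leq n/2$, there exists a manifold $X$ of general type and of dimension $n$ such that $c(X)$ exists and
\[
\Big|\frac{c(X)}{n-1}-x\Big|\leq\varepsilon x.
\]}

This is not a complete list of the values. In particular we do not know which numbers between $(n-1)^2$ and $(n-1)\,n!/2$ occur.

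The lower bounds come from an inequality for vector bundles on curves (theorem \ref{theobundle}). As in \cite{CLM26}, we produce canonical forms on a connecting curve as determinants of sections of its normal bundle. We count them by restriction to a general hyperplane section, as in Castelnuovo's bound for the genus. Two further ingredients are the linear form of Kneser's theorem due to Hou, Leung and Xiang \cite{HLX02}, and an averaging argument modelled on Bonnesen's version of the planar Brunn--Minkowski inequality \cite{Bon29}.

\section{Notation and basic results}

All varieties are defined over $\C$ and are irreducible. If $X$ is a manifold of dimension $n$, we set $r:=n-1$.

\subsection{Families and normal bundles}
A family of curves on $X$ consists of a smooth projective morphism $\sC\to S$ onto a manifold, whose fibres are connected curves, and of a morphism $f:\sC\to X$ that maps the general fibre birationally onto its image. The family is $p$-connecting if the $p$-fold fibre product $\sC^p_S$ dominates $X^p$. Since $\sC^p_S$ is irreducible, this property is preserved when we shrink $S$. Note that $g_p(X)$ is a non-decreasing function of $p$.

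Let $C$ be the fibre over a general point $s\in S$. Its \emph{normal bundle} $N$ is the quotient of $f^*T_X|_C$ by the saturation of $T_C$. It has rank $r$, and there is an injection
\begin{equation}\label{eqdet}
\det N\hookrightarrow\omega_C\otimes f^*\omega_X^{-1}.
\end{equation}
The differential of $f$ induces the characteristic map $T_{S,s}\to H^0(C,N)$. We denote its image by $V$.

\begin{defi}
Let $p\geq 1$. A vector bundle $N$ on a smooth projective curve is \emph{$p$-generated} if there are distinct points $q_1,\dots,q_p$ such that $H^0(N)\to\bigoplus_i N|_{q_i}$ is surjective.
\end{defi}

In this case the image of $H^0(N)$ in $H^0(Q)$ has dimension at least $p\cdot\operatorname{rk}Q$ for every quotient bundle $Q$ of $N$. The next two facts appear in \cite[\S 1]{CLM26}.

\begin{lemm}\label{lemmanormal}\leavevmode
\begin{enumerate}
\item Let $C$ be a general member of a $p$-connecting family. Then $V\to\bigoplus_i N|_{q_i}$ is surjective for general points $q_1,\dots,q_p$ of $C$.
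\item If $N$ is $p$-generated of rank $r$, then $h^0(\det N)\geq r(p-1)+1$.
\end{enumerate}
\end{lemm}

\begin{proof}
By generic smoothness the differential of $\sC^p_S\to X^p$ is surjective at a general point. Dividing by the tangent lines of $C$ gives (1).

For (2), choose $r$ generically independent sections of $N$. They define a filtration of $N$ by subbundles, whose graded pieces $L_1,\dots,L_r$ are effective line bundles. Hence
\[
h^0(\det N)\geq\sum_j h^0(L_j)-r+1\geq h^0(N)-r+1\geq rp-r+1.\qedhere
\]
\end{proof}

\subsection{Two constructions}
Complete intersections and preimages of rational curves are used in \cite[\S 1]{CLM26} to show that $\uc(X)$ is finite. We need the precise constants.

\begin{prop}\label{propupper}
Let $X$ be a projective manifold of dimension $n\geq 2$.
\begin{enumerate}
\item We have $\uc(X)\leq (n-1)\,n!/2$.
\item Let $n\geq 3$, let $\pi:X\to\PP^n$ be a finite morphism of degree $k$, and set $H:=\pi^*\sO(1)$. Then
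\[
\uc(X)\leq\frac{n-1}{2}\Big(k+\frac{K_X\cdot H^{n-1}}{n+1}\Big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $H$ be very ample and embed $X$ by $|aH|$. A general linear subspace of codimension $r$ meets $X$ transversally in an irreducible curve that spans it. So it is spanned by $p_a:=h^0(aH)-r$ points of $X$. By openness, the span of $p_a$ general points of $X$ has the same properties. Thus these curves form a $p_a$-connecting family. Their genus $g$ satisfies
\[
2g-2=ra^nH^n+O(a^{n-1}),\quad\text{while}\quad p_a=\frac{a^nH^n}{n!}+O(a^{n-1}).
\]
We conclude because $g_p$ is non-decreasing and $p_{a+1}/p_a\to 1$.

(2) For $\delta\geq n$, the smooth rational curves $\Gamma\subset\PP^n$ of degree $\delta$ form an irreducible family, which is $p$-connecting as soon as $(n-1)p\leq (n+1)\delta+n-3$ \cite{ALY19}. For $\Gamma$ general, the curve $C:=\pi^{-1}(\Gamma)$ is smooth by Kleiman's transversality theorem, and connected by the Fulton--Hansen theorem \cite[Thm.~3.3.6]{Laz04}. These preimages form a $p$-connecting family on $X$. Since $N_{C/X}\simeq\pi^*N_{\Gamma/\PP^n}$, their genus is given by
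\[
2g-2=\delta\,K_X\cdot H^{n-1}+k\big((n+1)\delta-2\big).
\]
Take for each $p$ the least admissible $\delta$, and let $p$ tend to infinity.
\end{proof}

\subsection{A lemma}
If $F\subset K$ are fields and $B_1,B_2$ are $F$-subspaces of $K$, we denote by $B_1B_2$ the $F$-span of the products $b_1b_2$. The following statement is a special case of the theorem of Hou, Leung and Xiang \cite{HLX02}. We include the usual proof.

\begin{lemm}\label{lemmakneser}
Let $F\subset K$ be a field extension of finite degree $\delta$ with no strictly intermediate field. If $B_1,\dots,B_l$ are non-zero $F$-subspaces of $K$, then
\[
\dim_F(B_1\cdots B_l)\geq\min\Big(\delta,\ \sum_i\dim_F B_i-l+1\Big).
\]
\end{lemm}

\begin{proof}
It is enough to treat the case $l=2$. We argue by induction on $\dim B_2$, the case $\dim B_2=1$ being clear. After rescaling we have $1\in B_2$.

If $B_1B_2\subset B_1$, then $B_1$ is a vector space over the field $F[B_2]=K$, so $B_1=K$. Otherwise choose $b\in B_1$ with $bB_2\not\subset B_1$, and set
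\[
B_1':=B_1+bB_2,\qquad B_2':=B_2\cap b^{-1}B_1.
\]
Then $1\in B_2'\subsetneq B_2$ and $B_1'B_2'\subset B_1B_2$. As $\dim B_1'+\dim B_2'=\dim B_1+\dim B_2$, the induction hypothesis gives the result.
\end{proof}

We will also apply the lemma to $F$-subspaces of one-dimensional $K$-vector spaces. The product is then taken in their tensor product over $K$.

\section{Determinants and pencils}

\subsection{Levels}
Let $F$ be the function field of $\PP^1$, and let $\sG$ be a vector bundle on $\PP^1$. For $t\in\Z$ we denote by $\sG[t]$ the $F$-span of $H^0(\sG(-t\cdot\infty))$ in the generic fibre of $\sG$. If $\sG\simeq\bigoplus\sO(e_i)$, this is the generic fibre of the sum of the factors with $e_i\geq t$. So the filtration is decreasing, and
\begin{align}
\dim_F\sG[t]&=h^0(\sG(-t))-h^0(\sG(-t-1)),\label{eqlevel}\\
\deg\sG&=\sum_{t\in\Z}t\,\big(\dim_F\sG[t]-\dim_F\sG[t+1]\big).\label{eqdegree}
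\end{align}

In this subsection we fix a smooth projective curve $C$ with function field $K$, and a morphism $\varphi:C\to\PP^1$ of degree $\delta$ such that $F\subset K$ has no strictly intermediate field. For a vector bundle $M$ on $C$ we set $M[t]:=(\varphi_*M)[t]$. This is an $F$-subspace of the generic fibre of $M$. These filtrations are respected by morphisms of bundles, and
\[
v\in M[t],\ v'\in M'[t']\quad\Longrightarrow\quad v\otimes v'\in(M\otimes M')[t+t'].
\]

Our aim is to bound from below the filtration of a determinant. We start with a semistable situation.

\begin{lemm}\label{lemmasemistable}
Let $M$ be a vector bundle of rank $d$ on $C$ with generic fibre $E$. Let $\sG\subset\varphi_*M$ be a non-zero coherent subsheaf with generic fibre $G$, and set $\sigma:=(\dim_FG)/d$. Suppose that
\[
\dim_F(G\cap E')\leq\sigma\dim_KE'
\]
for every $K$-subspace $E'\subset E$. Then there is a step function $e:(0,1]\to\Z$ such that:
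\begin{enumerate}
\item for every $\theta\in(0,1]$, the space $(\det M)[e(\theta)]$ is non-zero and has dimension at least $\min(\delta,\theta\sigma d-d+1)$,
\item $\int_0^1e(\theta)\,d\theta=(\deg\sG)/\sigma$.
\end{enumerate}
\end{lemm}

\begin{proof}
{\em Step 1. Construction of a filtration of $E$.}
For $t\in\Z$ and a real number $y\geq 0$, consider the function
\[
u_t(E'):=\dim_F(\sG[t]\cap E')-y\dim_KE'
\]
on the $K$-subspaces of $E$. It satisfies
\begin{equation}\label{eqsuper}
u_t(E'+E'')+u_t(E'\cap E'')\geq u_t(E')+u_t(E'').
\end{equation}
Hence there is a largest subspace $E_t=E_t(y)$ on which $u_t$ attains its maximum $\psi_t(y)$.

The function $\psi_t$ is the maximum of finitely many affine functions of $y$. Outside a finite set its derivative is $-\dim_KE_t(y)$. We have $\psi_t(0)=\dim_F\sG[t]$, and the hypothesis gives $\psi_t(\sigma)=0$. Therefore
\begin{equation}\label{eqintegral}
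\int_0^\sigma\dim_KE_t(y)\,dy=\dim_F\sG[t].
\end{equation}

Fix now $0<y\leq\sigma$. We have
\begin{align*}
u_t(E_t+E_{t+1})-u_t(E_t)&\geq u_t(E_{t+1})-u_t(E_t\cap E_{t+1})\\
&\geq u_{t+1}(E_{t+1})-u_{t+1}(E_t\cap E_{t+1})\geq 0.
\end{align*}
The first inequality is \eqref{eqsuper}. The second holds because the image of $\sG[t]\cap E_{t+1}$ in $E_{t+1}/(E_t\cap E_{t+1})$ contains that of $\sG[t+1]\cap E_{t+1}$. By the definition of $E_t$ we get $E_{t+1}\subset E_t$.

Clearly $E_t=0$ when $\sG[t]=0$. When $\sG[t]=G$ we have $E_t=E$, since then
\[
u_t(E')\leq(\sigma-y)\dim_KE'\leq u_t(E)
\]
for all $E'$. So the $E_t$ form a finite filtration of $E$. Set $d_t:=\dim_KE_t/E_{t+1}$.

\smallskip
{\em Step 2. Determinants.}
Let $E'\subset E_t$ be a $K$-subspace. The inequality $u_t(E_t)\geq u_t(E')$ says that the image of $\sG[t]\cap E_t$ in $E_t/E'$ has $F$-dimension at least $y\dim_KE_t/E'$. Thus the image $B_t$ of $\sG[t]\cap E_t$ in $E_t/E_{t+1}$ spans this space over $K$, and $\dim_FB_t\geq yd_t$.

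Choose a $K$-basis of $E_t/E_{t+1}$ in $B_t$. The associated complete flag induces a filtration of $B_t$. Its graded pieces $B_{t,1},\dots,B_{t,d_t}$ are non-zero, and their dimensions add up to $\dim_FB_t$. Taken together for all $t$, these flags give a complete flag of $E$, and $\det E$ is the tensor product of its $d$ graded pieces.

Pick one element in each $B_{t,j}$ and lift it to $\sG[t]\cap E_t$, in the corresponding step of the flag. The product of the chosen elements is the exterior product of the lifts. So
\[
\prod_{t,j}B_{t,j}\subset(\det M)\Big[\sum_t td_t\Big].
\]
The left hand side is non-zero. By lemma \ref{lemmakneser} its dimension is at least $\min(\delta,yd-d+1)$.

Define $e(\theta):=\sum_ttd_t$, where the $d_t$ are computed for $y=\theta\sigma$. We have just proved (1), and (2) follows from \eqref{eqintegral} and \eqref{eqdegree}.
\end{proof}

The general case follows by means of a Harder--Narasimhan filtration. This is where the interpolation property is used.

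\begin{lemm}\label{lemmageneral}
Let $N$ be a $p$-generated bundle of rank $r$ on $C$. Then there are a positive integer $a$ and a step function $e:(0,1]\to\Z$ such that:
\begin{enumerate}
\item for every $\theta\in(0,1]$, the space $(\det N)[e(\theta)]$ is non-zero and has dimension at least $\min(\delta,\theta a-r+1)$,
\item the number $w:=r+\int_0^1e(\theta)\,d\theta$ satisfies $w\geq r$ and $aw\geq r^2p$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\sG\subset\varphi_*N$ be the subsheaf generated by the global sections. Denote by $G$ and $E$ the generic fibres of $\sG$ and $N$, and set $a:=\dim_FG$.

We define $K$-subspaces $0=E^0\subset\dots\subset E^l=E$ inductively. If $\overline G$ is the image of $G$ in $E/E^{i-1}$, we let $E^i/E^{i-1}$ be the largest non-zero subspace $E'$ of $E/E^{i-1}$ for which
\[
\dim_F(\overline G\cap E')/\dim_KE'
\]
is maximal. It exists by the analogue of \eqref{eqsuper}. Let $\sigma_i$ be this maximum and set $r_i:=\dim_KE^i/E^{i-1}$. By maximality $\sigma_1>\dots>\sigma_l$. Moreover $\sigma_l>0$, since $G$ spans $E$ over $K$.

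Let $N^i\subset N$ be the subbundle with generic fibre $E^i$, and set $\sG^i:=\sG\cap\varphi_*N^i$. The subsheaf
\[
\sG^i/\sG^{i-1}\subset\varphi_*(N^i/N^{i-1})
\]
has rank $r_i\sigma_i$ and satisfies the hypothesis of lemma \ref{lemmasemistable}. Let $e_i$ be the function given by that lemma, and set $e:=\sum e_i$. Since $\det N\simeq\bigotimes\det(N^i/N^{i-1})$ and $a=\sum r_i\sigma_i$, statement (1) follows from lemma \ref{lemmakneser}.

With the convention $1/\sigma_0=0$, Riemann--Roch on $\PP^1$ and summation by parts give
\begin{equation}\label{eqw}
w=\sum_{i=1}^l\frac{\chi(\sG^i/\sG^{i-1})}{\sigma_i}
=\sum_{i=1}^l\Big(\frac1{\sigma_i}-\frac1{\sigma_{i-1}}\Big)\chi(\sG/\sG^{i-1}).
\end{equation}
All the coefficients in the last sum are positive.

The sheaf $\sG/\sG^{i-1}\subset\varphi_*(N/N^{i-1})$ is a globally generated vector bundle on $\PP^1$. So its Euler characteristic is its number of sections, which is at least its rank. Its space of sections also contains the image of $H^0(N)$ in $H^0(N/N^{i-1})$. Hence
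\[
\chi(\sG/\sG^{i-1})\geq\sum_{j\geq i}r_j\sigma_j
\qquad\text{and}\qquad
\chi(\sG/\sG^{i-1})\geq p\sum_{j\geq i}r_j.
\]
Inserting these bounds in \eqref{eqw} yields $w\geq r$ and $w\geq p\sum r_j/\sigma_j$. Finally, by the Cauchy--Schwarz inequality,
\[
aw\geq p\Big(\sum_jr_j\sigma_j\Big)\Big(\sum_j\frac{r_j}{\sigma_j}\Big)\geq r^2p.\qedhere
\]
\end{proof}

\subsection{A lower bound for the genus}

\begin{theo}\label{theobundle}
Let $C$ be a smooth projective curve of genus $g$, and let $N$ be a $p$-generated bundle of rank $r$ on $C$. Let $A$ be the pull-back of $\sO(1)$ by a morphism from $C$ to a projective space which is birational onto its image. Suppose that $h^0(A)\geq r+1$, and that there is an injection $\det N\otimes A^m\hookrightarrow\omega_C$ for some $m\geq 1$. Then
\[
g\geq r\min(r,m)\,p.
\]
Moreover, for every integer $T\geq 1$,
\[
g\geq\frac{T}{T+1}\,r\min(r,m+1)\,p-(r-1)T.
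\]
\end{theo}

\begin{proof}
Note that $g>0$ because $\det N$ has a section, so the image of $C$ is not a line. Set $\delta:=\deg A$. The monodromy group of a general hyperplane section of the image is the symmetric group on $\delta$ letters \cite[Ch.~III, \S 1]{ACGH85}. Bertini's irreducibility theorem \cite[Thm.~3.3.1]{Laz04}, applied to the variety of ordered hyperplane sections, shows that the same holds along a general pencil of hyperplanes.

Such a pencil defines a morphism $\varphi:C\to\PP^1$ with $\varphi^*\sO(1)\simeq A$. The stabiliser of a letter is a maximal subgroup of the symmetric group, so $F\subset K$ has no strictly intermediate field. Let $a$, $e$ and $w$ be given by lemma \ref{lemmageneral}.

By \eqref{eqlevel} we have $A^m[m]\neq0$ and $\dim_FA^m[m-1]=h^0(A)-1\geq r$. We multiply $(\det N)[e(\theta)]$ by each of these two spaces. Lemma \ref{lemmakneser} gives
\begin{equation}\label{eqomega}
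\begin{aligned}
\dim_F\omega_C[e(\theta)+m]&\geq\min(\delta,\theta a-r+1),\\
\dim_F\omega_C[e(\theta)+m-1]&\geq\min(\delta,\theta a).
\end{aligned}
\end{equation}

For an integer $s\geq 0$ set $b(s):=\dim_F\omega_C[s]$. Then $g=\sum_{s\geq0}b(s)$ by \eqref{eqlevel}. Since $h^1(\varphi_*\omega_C)=1$, the bundle $\varphi_*\omega_C$ has a factor of negative degree. Therefore
\[
b(s)<\delta\qquad\text{for all }s\geq0.
\]

Let $\beta(s)$ be $a$ times the measure of the set $\{\theta\mid e(\theta)+m\geq s\}$. If this set is not empty, its supremum is at least $\beta(s)/a$. As $b(s)<\delta$, the inequalities \eqref{eqomega} imply
\begin{equation}\label{eqbeta}
b(s)\geq\beta(s)-r+1\qquad\text{and}\qquad b(s)\geq\beta(s+1)
\end{equation}
for all $s\geq 0$.

Let $j\in\{0,1\}$. Using $w\geq r$ and then $aw\geq r^2p$, we find
\begin{equation}\label{eqsum}
\begin{aligned}
\sum_{s\geq j}\beta(s)&\geq a\int_0^1\big(e(\theta)+m+1-j\big)\,d\theta=a(w-r+m+1-j)\\
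&\geq aw\min\Big(1,\frac{m+1-j}{r}\Big)\geq r\min(r,m+1-j)\,p.
\end{aligned}
\end{equation}
The second inequality in \eqref{eqbeta} and the case $j=1$ prove the first statement.

For the second statement we use the first inequality in \eqref{eqbeta} for $s<T$, and the second one for $s\geq T$. With $\Sigma:=\sum_{s\geq0}\beta(s)$ this gives
\[
g\geq\Sigma-\beta(T)-(r-1)T.
\]
Since $\beta$ is non-increasing, we have $\beta(T)\leq\Sigma/(T+1)$. Conclude with the case $j=0$ of \eqref{eqsum}.
\end{proof}

\section{Manifolds with positive canonical bundle}

For the application to cyclic covers we need a version of theorem A in which birationality is required only on the curves.

\begin{theo}\label{theofamily}
Let $X$ be a projective manifold of dimension $n=r+1\geq 2$. Let $\phi$ be a generically finite rational map defined by a linear subsystem of $|H|$, and suppose that $|K_X-mH|\neq\emptyset$ for some $m\geq1$. Consider a $p$-connecting family of genus $g$, with $p\geq n$, whose general member is mapped birationally onto its image by $\phi\circ f$. Then both inequalities of theorem \ref{theobundle} hold.
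\end{theo}

\begin{proof}
Let $C$ be a general member. Its normal bundle $N$ is $p$-generated by lemma \ref{lemmanormal}. The map $\phi\circ f$ extends to a morphism on $C$, and we let $A$ be the pull-back of $\sO(1)$.

The curve $f(C)$ lies neither in the base locus of the linear system nor in a fixed member of $|K_X-mH|$. So $f^*\sO_X(H)\otimes A^{-1}$ and $f^*\sO_X(K_X-mH)$ have non-zero sections. Together with \eqref{eqdet} this gives an injection $\det N\otimes A^m\hookrightarrow\omega_C$.

Finally $f(C)$ passes through $n$ general points of $X$. Their images by $\phi$ are linearly independent, because the image of $\phi$ has dimension $n$. Thus $h^0(A)\geq r+1$ and theorem \ref{theobundle} applies.
\end{proof}

\begin{proof}[Proof of theorem A]
The general member of a connecting family meets the open set on which $|H|$ defines an embedding. So theorem \ref{theofamily} applies to every $p$-connecting family with $p\geq n$. Its first inequality gives the statement for $m\geq n-1$. In the second inequality, divide by $p$, let $p$ tend to infinity, and then let $T$ tend to infinity.
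\end{proof}

The following examples show that the dependence on $n$ and $m$ is of the right order as long as $m$ is at most of order $n$.

\begin{examples}\label{examplessharp}
Suppose that $n\geq 3$.
\begin{enumerate}
\item Let $X\subset\PP^1\times\PP^n$ be a general hypersurface of bidegree $(m+2,n+1+m)$, where $1\leq m\leq n-2$. Then $K_X=mH$, where $H=\sO_X(1,1)$ is very ample. The projection to $\PP^n$ has degree $m+2$, and it is finite outside a subset of codimension at least two in $\PP^n$. A general rational curve avoids this subset, so the proof of proposition \ref{propupper}(2) applies. With $L=\sO_X(0,1)$ we have $K_X\cdot L^{n-1}=m(n+3+2m)$. Hence
\[
(n-1)(m+1)\leq\lc(X)\leq\uc(X)\leq(n-1)(m+1)\Big(1+\frac{m}{n+1}\Big).
\]
\item Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\geq n+3$. Theorem A, and proposition \ref{propupper}(2) applied to the projection from a point outside $X$, give
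\[
(n-1)\min(n-1,d-n-1)\leq\lc(X)\leq\uc(X)\leq\frac{(n-1)d(d-1)}{2(n+1)}.
\]
For $d=2n$, both $\lc(X)$ and $\uc(X)$ lie between $(n-1)^2$ and $2n^2$.
\end{enumerate}
\end{examples}

\section{Cyclic covers}

\noindent{\bf Notation.}
In this section $n\geq 3$, the number $k$ is prime, and $\pi:X\to\PP^n$ is a cyclic cover of degree $k$ branched along a smooth hypersurface of degree $k\ell$. We set $H:=\pi^*\sO(1)$. With $m$ and $\lambda$ as in theorem B, we have
\[
K_X=mH\qquad\text{and}\qquad\lambda=\frac k2\Big(1+\frac{m}{n+1}\Big).
\]

Theorem \ref{theofamily} deals with the curves that are not invariant under the Galois group $\mu_k$. For invariant curves we pass to the quotient.

\begin{prop}\label{propinvariant}
Suppose that $0\leq m\leq n+1$. Consider a $p$-connecting family of genus $g$ on $X$ such that $f(C)$ is $\mu_k$-invariant for a general member $C$. Then
\[
g\geq\lambda r(p-1)+1.
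\]
\end{prop}

\begin{proof}
The variety $\sC$ is birational to its image in $S\times X$, which is invariant. So $\mu_k$ acts on the generic fibre of $\sC\to S$, and the action is faithful because $f$ is dominant. After shrinking $S$, the group acts on $\sC$ and the quotient $\sC/\mu_k$ is smooth over $S$. This quotient is a $p$-connecting family of curves on $\PP^n$.

Let $\nu:C\to\Gamma$ be the quotient map for a general member. Denote by $\gamma$ the genus of $\Gamma$, by $\delta$ its degree in $\PP^n$, and by $N_\Gamma$ its normal bundle. Let $N'\subset N_\Gamma$ be the subsheaf generated by the image of the characteristic map. By lemma \ref{lemmanormal}(1) it is a $p$-generated bundle of rank $r$. Set $D:=\deg N'$.

The differential of $\pi$ induces an injection $N\hookrightarrow\nu^*N_\Gamma$ which is compatible with the characteristic maps. Its image therefore contains $\nu^*N'$. Applying \eqref{eqdet} to $C$ and to $\Gamma$, we get
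\begin{equation}\label{eqD}
kD\leq2g-2-mk\delta\qquad\text{and}\qquad D\leq2\gamma-2+(n+1)\delta.
\end{equation}

Set $u:=r(p-1)$. Lemma \ref{lemmanormal}(2) gives $h^0(\det N')\geq u+1$, and in particular $D\geq u$. We claim that also
\[
D+(n+1)\delta\geq2u.
\]
If $\det N'$ is special, this follows from Clifford's theorem. If it is not special, then $u\leq D-\gamma$ by Riemann--Roch, and the claim follows from the second inequality in \eqref{eqD}.

Set $\tau:=m/(n+1)\in[0,1]$. The first inequality in \eqref{eqD} now gives
\[
\frac{2g-2}{k}\geq D+m\delta=(1-\tau)D+\tau\big(D+(n+1)\delta\big)\geq(1+\tau)u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem B]
Since $K_X\cdot H^{n-1}=mk$, proposition \ref{propupper}(2) gives $\uc(X)\leq r\lambda$. It remains to show that $\lc(X)\geq r\lambda$. If $m=0$, then $\lambda\leq1$ and this is theorem \ref{theoCLM}.

Suppose now that $m\geq1$, and fix $T\geq 1$. Consider a $p$-connecting family of genus $g$ with $p\geq n$, and let $C$ be a general member. If $f(C)$ is invariant, we apply proposition \ref{propinvariant}. Otherwise the stabiliser of $f(C)$ in $\mu_k$ is trivial, because $k$ is prime. Then $\pi$ maps $f(C)$ birationally onto its image, and we apply theorem \ref{theofamily}. In both cases, hypothesis (2) shows that
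\[
g\geq\min\Big(\lambda r(p-1)+1,\ \frac{T}{T+1}\lambda rp-(r-1)T\Big).
\]
Hence $\lc(X)\geq\frac{T}{T+1}r\lambda$ for every $T$.
\end{proof}

\begin{proof}[Proof of theorem C]
The first statement is proposition \ref{propupper}(1). For the second one we may assume that $\varepsilon<1/10$. It suffices to find $k$ and $\ell$ satisfying the hypotheses of theorem B, with $m>0$ and $|\lambda-x|\leq\varepsilon x$.

By the prime number theorem there is a number $x_0\geq 2$ such that, for every real $z\geq x_0$, some prime $k$ satisfies
\begin{equation}\label{eqprime}
(1-\varepsilon/4)z\leq k-1<k\leq z.
\end{equation}
Take $n\geq4x_0^2/\varepsilon$.

\smallskip
{\it First case: $x\geq x_0$.}
Set $\ell:=\lfloor2(n+1)/x\rfloor$. Since $x\leq n/2$ we have $\ell\geq 4$, so
\[
\tfrac85(n+1)\leq x\ell\leq2(n+1).
\]
The number $z:=\sqrt{2(n+1)x/\ell}$ is at least $x$, and
\[
1.78\,(n+1)\leq z\ell\leq2(n+1).
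\]
Choose $k$ as in \eqref{eqprime}. Then
\[
0.7\,(n+1)\leq m\leq n+1\qquad\text{and}\qquad(1-\varepsilon/4)^2x\leq\lambda\leq x\leq n/2,
\]
so all the conditions are fulfilled.

\smallskip
{\it Second case: $x\leq x_0$.}
By Bertrand's postulate there is a prime $k$ with $x\leq k\leq2x$. Consider the integers $m$ with $k\leq m\leq n+1$ such that $k-1$ divides $m+n+1$. Each of them determines an integer $\ell$, and the hypotheses of theorem B hold because $\lambda\leq k\leq\min(n-1,m)$. One of these integers is at distance at most $2k$ from the number $(2x/k-1)(n+1)\in[0,n+1]$. For this choice
\[
|\lambda-x|\leq\frac{k^2}{n+1}\leq\frac{4x_0^2}{n+1}\leq\varepsilon.\qedhere
\]
\end{proof}

\medskip
\noindent{\bf Beyond the quadratic range?}
A smooth threefold of degree at least six in $\PP^4$ satisfies $4\leq\lc(X)\leq\uc(X)\leq6$. It is natural to ask whether complete intersection curves are optimal on hypersurfaces of large degree, that is, whether $c(X)=(n-1)\,n!/2$.

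Theorem \ref{theobundle} cannot decide this, because its constant $r^2$ is sharp. Indeed, fix $r$, $m$ and an integer $j\geq r$. On a smooth plane curve of degree $rb+jm+3$, take $A=\sO(j)$ and $N=\sO(b)^{\oplus r}$. The hypotheses hold with $p=\binom{b+2}{2}$, and $g/p$ tends to $r^2$ as $b\to\infty$. Further progress will therefore require properties of the normal bundle other than its determinant and interpolation.

\begin{thebibliography}{ACGH85}

\bibitem[AA03]{AA03}
D.~Arapura and S.~Archava, \emph{Kodaira dimension of symmetric powers}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1369--1372.

\bibitem[ACGH85]{ACGH85}
E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[ALY19]{ALY19}
A.~Atanasov, E.~Larson and D.~Yang, \emph{Interpolation for normal bundles of general curves}, Mem. Amer. Math. Soc. \textbf{257} (2019), no.~1234.

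\bibitem[Bon29]{Bon29}
T.~Bonnesen, \emph{Les probl\`emes des isop\'erim\`etres et des is\'epiphanes}, Gauthier-Villars, Paris, 1929.

\bibitem[CLM26]{CLM26}
N.~Chen, R.~Lazarsfeld and F.~Moretti, \emph{Connecting families of curves}, arXiv:2609.20716.

\bibitem[HLX02]{HLX02}
X.-D.~Hou, K.~H.~Leung and Q.~Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002), 1--9.

\bibitem[KMM92]{KMM92}
J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. (3) 48, Springer, 2004.

\end{thebibliography}

\end{document}
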